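\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\let\le\leqslant
\let\ge\geqslant
\def\si{\sigma}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bE{{\mathbb E}}
\def\cD{{\mathcal D}}
\def\fP{\mathfrak{P}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Ergodicity of stabilized Oseen flow]
{Ergodicity of feedback stabilized Oseen equations:\\ An elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the two or three-dimensional Oseen equations are stabilized by
boundary feedback and the errors of computation are independent and
identically distributed, the stabilized flow is a Markov chain. Duan
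and Fursikov proved that this chain has a unique stationary measure and
is exponentially mixing. We give a short proof of their theorem. The
energy inequality and the Riesz theory of compact operators show that
the unperturbed dynamics decays on the stable subspace, and the
stationary measure is then the law of an explicit series. No resolvent
estimates, abstract ergodic theorems or densities are used. The proof
applies to every time step and every bounded distribution of errors,
and the rate of mixing it gives is the prescribed rate of stabilization.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time statistics of a stabilized Oseen flow
whose computation is disturbed by random errors. In the method of
A.~V.~Fursikov \cite{F1}, \cite{F3}, an unstable flow is stabilized
from a part of the boundary by extending it to a larger domain. The
extended initial field is placed in a subspace $X_\si$ on which
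solutions decay like $e^{-\si t}$. Errors of computation push the
solution out of $X_\si$, and a feedback returns it there after each
time step \cite{F2}. If the errors are independent and identically
distributed (i.i.d.), the result is a Markov chain in $X_\si$. J.~Duan
and A.~V.~Fursikov \cite[Theorem 3.1]{DF} proved that, for errors with
a truncated Gauss distribution and a large enough time step, this chain
has a unique stationary measure, which attracts at an exponential rate.

Their proof checks the three hypotheses of a coupling theorem of
S.~Kuksin and A.~Shirikyan \cite{KSh}, \cite{K}, designed for nonlinear
equations. The first is a contraction property, obtained from a contour
integral and resolvent estimates. The second is a squeezing of high
modes, which rests on theorems of Keldysh, Babenko and Agranovich. The
third is the regularity of finite-dimensional densities of the noise,
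which occupies three sections of \cite{DF}. We know of no other proof
of the theorem in the literature.

Our aim is a proof that needs none of these tools. It has two steps.
First, the solution operator $S$ over one time step $\tau$ is compact,
and by the definition of $X_\si$ it has no eigenvalue of modulus at
least $e^{-\si\tau}$ on that subspace. Hence its powers decay there.
Second, the chain is linear, so two trajectories driven by the same
errors differ by $S^k$ applied to their initial difference. It is
therefore enough to write down one stationary trajectory.

Both steps rest on classical ideas. The series that gives the
stationary trajectory is the usual solution of an autoregressive
equation; see D.~Bosq \cite[Chapter 3]{B} for Hilbert spaces, and
G.~Barrera, P.~H.~da Costa and M.~A.~H\"ogele \cite{BCH} for
Wasserstein bounds in finite dimension. It is an instance of the
backward iteration of G.~Letac \cite{L}; see also P.~Diaconis and
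D.~Freedman \cite{DiF}. The decay on $X_\si$ is due to Fursikov
\cite{F1}. Our argument for it is a short, direct version of the
spectral theory of compact semigroups \cite[Section V.3]{EN}, and the
relation it uses between root vectors of a semigroup and of its
generator goes back to Hille and Phillips and to R.~Nussbaum \cite{N}.
What we add is the observation that these ideas give the whole theorem,
together with a complete proof. Combining the series with the
contraction estimate of \cite{DF} would still leave the resolvent
estimates and the contour integral to be carried out. We remove these
too, and do not use analyticity of the semigroup.

Section \ref{s2} describes the stabilized process. In Section \ref{s3}
we state the theorem and the textbook facts that we use. The two steps
of the proof are Sections \ref{s4} and \ref{s5}.

\section{Preliminaries on the stabilization method}\label{s2}

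This section only fixes the setting, which is that of \cite{DF}.

\subsection{The Oseen equations in the extended domain}

Let $\Omega\subset\bR^d$, $d=2,3$, be the domain occupied by the fluid.
It is enlarged, across the controlled part of its boundary, to a
bounded domain $G$ with $\partial G\in C^\alpha$, $\alpha>2$. In $G$
one solves
\begin{equation}\label{oseen}
 \partial_tw-\Delta w+(a,\nabla)w+(w,\nabla)a+\nabla p=0,\qquad
 \Div w=0,\qquad w|_{\partial G}=0,
\end{equation}
where $a\in (H^2(G)\cap H^1_0(G))^d$ is a given real solenoidal field.
The stabilized flow is the restriction of $w$ to $\Omega$, and the
control is the trace of $w$ on the controlled part of $\partial\Omega$.

Let $H=V^0_0(G)$ be the space of real solenoidal fields in $(L_2(G))^d$
that are tangent to $\partial G$. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the scalar product and norm of $L_2$, and $\hat\pi$ for
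the orthogonal projection onto $H$. Put $V=H\cap(H^1_0(G))^d$. Problem
\eqref{oseen} takes the form $dw/dt+Aw=0$, where
\[
 Av=\hat\pi\,[-\Delta v+(a,\nabla)v+(v,\nabla)a],\qquad
 \cD(A)=V\cap(H^2(G))^d .
\]
Its solutions are $w(t)=S(t)w_0$, where $S(t)=e^{-At}$ is the strongly
continuous semigroup in $H$ generated by $-A$. Operators are extended
to the complexification $H_\bC$ without change of notation.

\subsection{The stable subspace}

Fix $\si>0$ such that the spectrum $\Sigma(A)$ satisfies
\begin{equation}\label{gap}
 \Sigma(A)\cap\{\lambda\in\bC:\Real\lambda=\si\}=\emptyset .
\end{equation}
Then the same is true of $\Sigma(A^*)$, the complex conjugate set. The
eigenfunctions and associated functions of $A^*$ for an eigenvalue
$\lambda$, or \emph{root vectors} for short, are the nonzero elements
of the spaces $\ker(A^*-\lambda)^n$, $n\ge1$. Let $Y\subset H_\bC$ be
the span of all root vectors of $A^*$ with $\Real\lambda<\si$. This is
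the space $X^+_\si(A^*)$ of \cite{DF}. The stable subspace is
\[
 X_\si=H\cap Y^\perp ,
\]
where the orthogonal complement is taken in $H_\bC$.

\subsection{The controlled real process}

Fix a time step $\tau>0$ and put $S=S(\tau)$. At time $k\tau$ the
computation makes an error $\varphi^k\in H$. The feedback then applies
a bounded linear projection $\Pi:H\to X_\si$ that does not change
fields inside $\Omega$. This gives the random dynamical system (RDS)
\begin{equation}\label{rds}
 w^{k+1}=Sw^k+\Pi\varphi^{k+1},\quad k\ge0,\qquad w^0=w_0\in X_\si .
\end{equation}
We write $w^k(w_0)$ for its solution, which stays in $X_\si$ because
$SX_\si\subset X_\si$ (Lemma \ref{decay}). The particular form of $\Pi$
plays no role below: it may be any bounded linear operator from $H$
into $X_\si$.

\section{The statistical problem}\label{s3}

\subsection{Distribution of the errors}

We assume that the $\varphi^k$ are i.i.d.\ random variables in $H$ and
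that, for some $\hat\varepsilon>0$,
\begin{equation}\label{noise}
 \|\varphi^k\|\le\hat\varepsilon .
\end{equation}
Their distribution is otherwise arbitrary. In \cite{DF} it is a Gauss
measure conditioned on the ball $\{\|u\|\le\hat\varepsilon\}$.

\subsection{The main result}

The transition function of the chain \eqref{rds} is
$P(k,w_0,\Gamma)=\bP\{w^k(w_0)\in\Gamma\}$. For a Borel probability
measure $\mu$ on $X_\si$ set
\[
 \fP^*_k\mu(\Gamma)=\int P(k,w_0,\Gamma)\,\mu(dw_0).
\]
The measure $\mu$ is \emph{stationary} if $\fP_k^*\mu=\mu$ for all $k$.
We denote by $\Lip f$ the Lipschitz constant of $f:X_\si\to\bR$. (In
\cite{DF} it is defined through increments of norm at most $1$.
Subdividing a segment shows that the two definitions agree.)

\begin{theorem}\label{main}
Let $\tau>0$ be arbitrary, let \eqref{gap} and \eqref{noise} hold, and
put $\gamma=e^{-\si\tau}\in(0,1)$. Then the RDS \eqref{rds} has exactly
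one stationary measure $\hat\mu$, namely the distribution of
$\sum_{j\ge0}S^j\Pi\varphi^{j+1}$. There is a constant $c$ such that
\begin{equation}\label{mix}
 \Big|\int f(z)\,P(k,w_0,dz)-\int f(z)\,\hat\mu(dz)\Big|
 \le c\,(1+\|w_0\|)\,\gamma^k
\end{equation}
for all $w_0\in X_\si$, all $k\ge1$ and all bounded $f$ with
$\Lip f\le1$.
\end{theorem}

This contains \cite[Theorem 3.1]{DF}, which asserts uniqueness and an
estimate of the form \eqref{mix} for $|f|\le1$, with some
$\gamma\in(0,1)$ and a constant depending on $\|w_0\|$.

\subsection{Facts from functional analysis}

Besides the compactness of the embedding $V\subset H$ (Rellich's
theorem) and the boundedness of $a$ (Sobolev's theorem, as $d\le3$), we
use the following three facts.

\smallskip
(F1) \emph{Semigroups} \cite[Chapter 1]{P}. Let $-A$ generate a
strongly continuous semigroup $S(t)$ in a Hilbert space. Then $\cD(A)$
is dense and the map $(t,v)\mapsto S(t)v$ is continuous. For
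$v\in\cD(A)$ the function $S(t)v$ takes values in $\cD(A)$ and is
continuously differentiable, with derivative $-AS(t)v=-S(t)Av$. The
adjoints $S(t)^*$ form a strongly continuous semigroup generated by
$-A^*$.

\smallskip
(F2) \emph{Riesz's theorem} \cite[Chapter IV]{RN}. Let $T$ be a compact
operator in a complex Hilbert space and let $z\ne0$. If $z\in\Sigma(T)$,
then $z$ is an eigenvalue. For some $n\ge1$ the whole space is the
direct sum of $\ker(T-z)^n$ and $\Ran(T-z)^n$, and the first summand is
finite-dimensional. The adjoint $T^*$ is also compact.

\smallskip
(F3) \emph{The spectral radius formula} \cite[Chapter XI]{RN}. For a
bounded operator $T$ in a complex Hilbert space,
$\lim_{k\to\infty}\|T^k\|^{1/k}=\max\{|z|:z\in\Sigma(T)\}$.

\section{Decay of $S^k$ on $X_\si$}\label{s4}

\subsection{Compactness}

\begin{lem}\label{compact}
The operator $S$ is compact in $H$, and hence in $H_\bC$.
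\end{lem}

\begin{proof}
Let $b=\sup_G|a|$. For $v\in\cD(A)$, integration by parts gives
$((a,\nabla)v,v)=0$ and $((v,\nabla)a,v)=-(a,(v,\nabla)v)$. Therefore
\[
 2(Av,v)\ge2\|\nabla v\|^2-2b\|v\|\,\|\nabla v\|
 \ge\|\nabla v\|^2-b^2\|v\|^2 .
\]
Take $w_0\in\cD(A)$ with $\|w_0\|\le1$, and put $w(t)=S(t)w_0$ and
$g(t)=e^{-b^2t}\|w(t)\|^2$. The inequality above gives
$e^{-b^2t}\|\nabla w(t)\|^2\le-g'(t)$. Since $g(0)\le1$ and
$g(\tau)\ge0$, the mean value theorem provides $s\in(0,\tau)$ with
$-g'(s)\le1/\tau$. So $w(s)$ belongs to the set
\[
 K=\text{the closure in $H$ of }
 \{v\in V:\|\nabla v\|^2\le e^{b^2\tau}/\tau\},
\]
which is compact by Rellich's theorem. Thus $Sw_0=S(\tau-s)w(s)$ lies
in the image of $[0,\tau]\times K$ under the continuous map
$(t,v)\mapsto S(t)v$. This image is compact and does not depend on
$w_0$. As $\cD(A)$ is dense, it contains $Sw_0$ for all $w_0$ in the
unit ball of $H$.
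\end{proof}

\subsection{The estimate of $S^k$}

\begin{lem}\label{decay}
We have $SX_\si\subset X_\si$, and there is a constant $C$ such that
\begin{equation}\label{dec}
 \|S^kv\|\le C\gamma^k\|v\|,\qquad v\in X_\si,\quad k\ge0 .
\end{equation}
\end{lem}

\begin{proof}
The operator $S^*$ commutes with $A^*$, so it preserves each space
$\ker(A^*-\lambda)^n$ and hence $Y$. It follows that $S$ preserves
$Y^\perp$ and $X_\si$. The restriction $T=S|_{Y^\perp}$ is compact by
Lemma \ref{compact}. We claim that $T$ has no eigenvalue $z$ with
$|z|\ge\gamma$. Given this, (F2) and (F3) yield
$\lim\|T^k\|^{1/k}<\gamma$, which implies \eqref{dec}.

Let $v\in Y^\perp$ and $Sv=zv$ with $|z|\ge\gamma$. By (F2), applied to
$S^*$, there is $n\ge1$ such that
\begin{equation}\label{riesz}
 H_\bC=N+\Ran(S^*-\bar z)^n,\qquad N=\ker(S^*-\bar z)^n,\qquad
 \dim N<\infty .
\end{equation}
The vector $v$ is orthogonal to the second summand, because
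$(S-z)^nv=0$. We show that $N\subset Y$. Then $v$ is orthogonal to the
first summand as well, so $v=0$ and the claim follows.

The operators $S(t)^*$ commute with $S^*$, so they preserve $N$. On $N$
they form a continuous semigroup of matrices, which has the form
$e^{-Bt}$. Differentiating at $t=0$, we get $N\subset\cD(A^*)$ and
$B=A^*|_N$. Let $By=\lambda y$ with $0\ne y\in N$. Then
$S^*y=e^{-\lambda\tau}y$, and $(S^*-\bar z)^ny=0$ forces
$e^{-\lambda\tau}=\bar z$. Hence
$e^{-\tau\Real\lambda}=|z|\ge e^{-\si\tau}$, and by \eqref{gap} we have
$\Real\lambda<\si$. So a Jordan basis of $B$ consists of root vectors
of $A^*$ with $\Real\lambda<\si$, that is, $N\subset Y$.
\end{proof}

\section{Proof of the main theorem}\label{s5}

\subsection{A stationary trajectory}

Extend the errors to an i.i.d.\ sequence
$(\varphi^k)_{k\in\mathbb Z}$, enlarging the probability space if
necessary. This does not change the transition function. Define
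\[
 \hat w^k=\sum_{j=0}^\infty S^j\Pi\varphi^{k-j},\qquad k\ge0 .
\]
By \eqref{noise} and \eqref{dec} the series converges absolutely in
$X_\si$, and
\[
 \|\hat w^k\|\le R:=\frac{C\|\Pi\|\hat\varepsilon}{1-\gamma}.
\]
Since the errors are i.i.d., every $\hat w^k$ has the distribution
$\hat\mu$ named in Theorem \ref{main}. Separating the term $j=0$ gives
$\hat w^{k+1}=S\hat w^k+\Pi\varphi^{k+1}$, so that
$\hat w^k=w^k(\hat w^0)$. As $\hat w^0$ is independent of
$\varphi^1,\varphi^2,\dots$, the distribution of $w^k(\hat w^0)$ is
$\fP_k^*\hat\mu$. Thus $\fP_k^*\hat\mu=\hat\mu$, and $\hat\mu$ is
stationary.

\subsection{Exponential mixing}

The errors cancel in the difference of two solutions of \eqref{rds}:
\[
 w^k(w_0)-\hat w^k=S^k(w_0-\hat w^0).
\]
Therefore, for $\Lip f\le1$, estimate \eqref{dec} gives
\[
 \big|\bE f(w^k(w_0))-\bE f(\hat w^k)\big|
 \le\bE\|S^k(w_0-\hat w^0)\|\le C(\|w_0\|+R)\,\gamma^k .
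\]
This is \eqref{mix} with $c=C\max(1,R)$.

\subsection{Uniqueness}

Let $\mu$ be any stationary measure and let $f$ be bounded and
Lipschitz. By \eqref{mix} and dominated convergence,
\[
 \int f\,d\mu=\int\bE f(w^k(w_0))\,\mu(dw_0)
 \longrightarrow\int f\,d\hat\mu\qquad\text{as }k\to\infty .
\]
Take $f=\max\{0,1-m\dist(\cdot,F)\}$ and let $m\to\infty$. We find that
$\mu(F)=\hat\mu(F)$ for every nonempty closed set $F\subset X_\si$, so
$\mu=\hat\mu$. Theorem \ref{main} is proved. \qed

\end{document}
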